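# Tachyonic Resonance in an Expanding Universe: The Final Occupation Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We follow the tachyonic resonance caused by a trilinear interaction $\frac12\sigma\phi\chi^2$ in an expanding universe, from the first inflaton oscillation until the resonance has ended. In the linear theory the problem has one large parameter, $Q\propto\sigma M_P/m^2$. We show that $\ln(1+n_k)$ is twice the time integral of the Floquet exponent, with an error bound that covers the tachyonic, broad and narrow regimes together. For long-wavelength modes we then sum the amplification and interference factors of all the oscillations. The result is $\ln n_k\simeq\pi Q/\sqrt2-2.07\sqrt Q$, plus an explicit oscillating series of size $Q^{1/6}$, similar to Voronoi's series in the divisor problem. Its limiting distribution is not Gaussian, so the phases do not act as independent random variables. All errors are bounded on average over the coupling.

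## I. Introduction

After chaotic inflation, the energy of the universe is stored in an oscillating inflaton field $\phi$. Fields coupled to it can be excited non-perturbatively, in a process known as preheating [1]. With a trilinear interaction, the mass squared of the daughter field $\chi$ changes sign twice per period. Dufaux, Felder, Kofman, Peloso and Podolsky [2] named the resulting instability tachyonic resonance. Without expansion, their occupation number after $j$ oscillations is

$$
n_k^j=e^{2jX_k}(2\cos\Theta_k)^{2(j-1)} .\tag{1}
$$

Here $X_k$ and $\Theta_k$ are the integrals of $|\omega_k|$ over the tachyonic and oscillatory parts of a period. For an expanding universe they argued that the phases become random. Abolhasani, Firouzjahi and Sheikh-Jabbari [3] kept the phases and extended (1) to a product with a different factor for each oscillation. This is the closest earlier result to ours. The dynamics of the phases for a four-legs interaction was studied in [4].

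These formulae do not determine how many particles the resonance finally produces. They hold at leading WKB order, for a resonance parameter $q\gg1$. Since $q\propto1/t$, a finite fraction of $\ln n_k$ is gained at $q\sim1$, where the neglected terms are as large as those kept. The complete resonance has therefore been treated with an order-of-magnitude effective growth rate [5], or numerically [5–7].

It is also common to integrate a local Floquet exponent over time. Adiabatic WKB theory [8] supports this for slow perturbations involving a fixed number of bands. In our problem the number of bands grows with the coupling, and at early times a mode crosses many of them in one oscillation.

In this paper we solve the linear problem through the end of the resonance. The method rests on a positivity property at complex values of the coupling, described in Section II. In Section III we obtain the spectrum with a controlled error, and evaluate its long-wavelength limit in closed form. In Section IV we add the early oscillations and sum the interference factors. This gives our main result, Eq. (20). In Section V we compare it with the random phase approximation, and we conclude in Section VI. The two longer derivations are in the Appendices.

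We borrow the use of Weyl functions and complex Floquet exponents from [9], and the idea of averaging such functions over a coupling from the theory of random operators [10]. The treatment of the phases adapts methods developed for divisor problems [11, 12].

## II. Properties of the Mode Equation

We set the inflaton mass to $m=1$ and use the standard background $a=t^{2/3}$, $\sigma\phi=Q\sin t/t$. With the normalization of [1], $Q=\sigma M_P/(\sqrt{3\pi}\,m^2)$. We neglect backreaction and the bare mass of $\chi$. The modes, rescaled by $a^{3/2}$, then obey

$$
\ddot\chi_k+\left(\frac{k^2}{t^{4/3}}+Q\,\frac{\sin t}{t}\right)\chi_k=0 .\tag{2}
$$

We define $n_k+\frac12=(|\dot\chi_k|^2+\nu^2|\chi_k|^2)/2\nu$, and start from the vacuum at $t_0=\pi/2$. The reference frequency $\nu$ may be anything between two fixed powers of $Q$. If $\mathcal N(t)$ is the norm of the transfer matrix of (2) from $t_0$ to $t$, then

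$$
\ln(1+n_k)=2\ln\mathcal N+O(\ln Q),\tag{3}
$$

so the choice of $\nu$ will not matter.

Put $k=\kappa Q^{2/3}$ and $\epsilon=Q/t$. Freezing $\epsilon$ in (2) gives

$$
\psi''+U\psi=0,\qquad U(x,\epsilon)=E+\epsilon\sin x,\qquad E=\kappa^2\epsilon^{4/3}.\tag{4}
$$

This is the Mathieu equation with $A=4E$ and $q=2\epsilon$. Its growth rate per unit time, $\mu(\epsilon)\ge0$, is continuous and at most $C(1+\max|U|^{1/2})$. Throughout, $C$ and $c$ denote positive constants.

Now let $\operatorname{Im}\epsilon>0$. Every solution of (4) satisfies

$$
\frac{d}{dx}\operatorname{Im}\frac{\psi^*\psi'}{\epsilon}
=|\psi'|^2\operatorname{Im}\frac1\epsilon-\kappa^2|\psi|^2\operatorname{Im}\epsilon^{1/3}\le0 .\tag{5}
$$

The two terms have the same sign because $k^2/a^2$ redshifts faster than the inflaton amplitude. Integrating (5) over a period excludes Floquet multipliers of modulus one. There is thus a solution $\psi$ decaying at $+\infty$ and a solution $\psi_-$ decaying at $-\infty$. Define

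$$
h=\frac{\psi'}{\epsilon\psi},\qquad h_-=-\frac{\psi_-'}{\epsilon\psi_-},\qquad w=-\epsilon\,\overline h ,\tag{6}
$$

where the bar is the average over a period. By (5), $h$ and $h_-$ are *Herglotz functions* of $\epsilon$: they are analytic in the upper half-plane, with positive imaginary part. Also, $\mu=\operatorname{Re}w$ is harmonic there.

A factor $\cos\Theta$ can vanish at special couplings, so we measure errors on average. Let $Q$ be uniformly distributed in $[\Lambda,2\Lambda]$ at fixed $\kappa$, with $\Lambda$ large, and put $L=\ln\Lambda$. We write $O_{\rm av}(Z)$ for a quantity whose mean absolute value is at most $CZ$. Such a quantity exceeds $CZ/\delta$ for at most a fraction $\delta$ of the couplings.

## III. Analytical Theory of the Complete Resonance

At time $t$, the number of bands that a mode has still to cross is at most of order

$$
B(t)=1+(\Lambda/t)^{1/2}+\kappa(\Lambda/t)^{2/3}.
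$$

In Appendix A we prove that, uniformly for $0\le\kappa\le\Lambda^{1/3}$ and $t_0\le T_1\le T\le\Lambda^2$,

$$
\ln\frac{1+n_k(T)}{1+n_k(T_1)}=2\int_{T_1}^{T}\mu(Q/t)\,dt+O_{\rm av}\big((B(T_1)+L)L^2\big).\tag{7}
$$

There is no restriction on $A/2q$, and $q$ need not be large. Take $T_1=t_0$ and extend the integral down to $t=0$, which costs $O(B(t_0))$. Once the mode has left the last instability band, we obtain

$$
\ln(1+n_k)=Q\,F(\kappa)+O_{\rm av}\big((\Lambda^{1/2}+\kappa\Lambda^{2/3})L^2\big),
\qquad F(\kappa)=2\int_0^\infty\mu(\epsilon)\,\frac{d\epsilon}{\epsilon^2}.\tag{8}
$$

Although $\mu$ has no elementary expression, $F$ obeys a sum rule. Perturbation theory for the Mathieu equation [13] gives, at small $\epsilon$,

$$
-w^2=E+\tfrac12\epsilon^2+O\big(|\epsilon|^2(|E|+|\epsilon|^2)\big).
$$

We therefore introduce

$$
w_0=-i\epsilon\sqrt{\tfrac12+\kappa^2\epsilon^{-2/3}},\qquad v=\mu-\operatorname{Re}w_0 .
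$$

In the upper half-plane $\operatorname{Re}w_0\ge0$, and the arguments of $E$ and $\epsilon^2$ differ by at most $2\pi/3$. Hence $v=O(|\epsilon|^2|w_0|)$ near the origin.

The harmonic function $v+\operatorname{Im}\epsilon/\sqrt2$ is $O(|\epsilon|^{2/3})$ at infinity. It therefore equals the Poisson integral of its boundary values:

$$
v(iy)+\frac y{\sqrt2}=\frac y\pi\int_{-\infty}^\infty\frac{v(\xi)\,d\xi}{\xi^2+y^2}.
$$

Divide by $y$ and let $y\to0$. Since $v=\mu$ on the positive axis,

$$
\frac12F(\kappa)+\int_{-\infty}^0v(\xi)\,\frac{d\xi}{\xi^2}=\frac{\pi}{\sqrt2}.\tag{9}
$$

For $\kappa=0$ we have $v=\mu$ on the whole real axis, and $\mu$ is even. The two terms on the left are then equal.

For general $\kappa$ the second term is non-negative. To see this, fix a real $\epsilon=\xi$ and treat $E$ as independent. Let $E_0$ be the lowest band edge, and let $\beta$ be the logarithmic derivative of the positive periodic solution there. Then $\overline\beta=0$ and

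$$
\beta'+\beta^2+E_0+\xi\sin x=0 .
$$

Multiplying by $\beta'$ and averaging gives $\overline{\beta'^2}\le\xi^2/2$. Wirtinger's inequality then gives $-E_0=\overline{\beta^2}\le\xi^2/2$.

It follows that $\mu$ is a positive harmonic function of $w_0=\sqrt{-E-\xi^2/2}$ in the right half-plane. Moreover, $\mu/w_0\to1$ as $w_0\to+\infty$. The Poisson representation of a positive harmonic function now gives $\mu\ge\operatorname{Re}w_0$, that is, $v\ge0$. We conclude that

$$
F(0)=\frac{\pi}{\sqrt2},\qquad F(\kappa)\le\sqrt2\,\pi\quad\text{for all }\kappa .\tag{10}
$$

## IV. Effects of the Early Oscillations and of Interference

We now go beyond the accuracy of (8) for long wavelengths. We assume

$$
\kappa\le\Lambda^{-7/15}\quad(\text{so that }k\lesssim Q^{1/5}),\qquad 5\Lambda\le T\le\Lambda^2 .\tag{11}
$$

For $t\ge5\Lambda$ we have $q\le0.8$, below the edge $q\simeq0.908$ of the last instability band at $A=0$. The resonance of these modes is then over.

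The $j$th tachyonic interval is centred at $t_j=2\pi j-\pi/2$. The following oscillatory interval is centred at $\tau_j=2\pi j+\pi/2$. We split the evolution at $T_1=t_{J+1}$, with $J$ of order $\Lambda^{3/4}$.

After $T_1$ we use (7), whose error is $O_{\rm av}(\Lambda^{1/8}L^2)$. As shown at the end of Appendix A, we may also set $\kappa=0$ in the integral, at a cost $O_{\rm av}(\Lambda^{3/20}L)$. By (10),

$$
\ln\frac{1+n_k(T)}{1+n_k(T_1)}=\frac{\pi Q}{\sqrt2}-2\int_0^{T_1}\mu\big|_{\kappa=0}\,dt+O_{\rm av}(\Lambda^{3/20}L).\tag{12}
$$

Before $T_1$ we have $\epsilon\ge c\Lambda^{1/4}$, and we use successive scatterings as in [2, 3]. The corrections to leading WKB order would accumulate, so we need the following standard result [14].

Consider $y''+\epsilon Vy=0$, with $V$ real analytic and having simple zeros. The WKB solutions $W^{-1/2}\exp(\pm i\int W)$ can be carried to any order, $W=\sum_{s=0}^N\epsilon^{1/2-s}W_s$. The usual connection formulae then hold with errors $O(\epsilon^{-N})$ relative to the dominant exponential, uniformly over compact families of such $V$. Integrals ending at turning points are understood as half contour integrals around them. We take $N=40$.

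Around the centre $\tau$ of an interval, the frequency squared is

$$
\omega_k^2(\tau+x)=\epsilon\left[\pm\frac{\cos x}{1+bx}+\frac{\rho}{(1+bx)^{4/3}}\right],
\qquad \epsilon=\frac Q\tau,\quad b=\frac1\tau,\quad \rho=\kappa^2\epsilon^{1/3}\ll1 .
$$

The WKB integrals $X_j$ and $\Theta_j$ over the two kinds of interval thus have the form

$$
\sum_{s=0}^{N}\epsilon^{1/2-s}a_s(b,\rho),\qquad
a_0(0,0)=I\equiv\int_0^\pi\!\sqrt{\sin x}\,dx=\frac{\sqrt\pi\,\Gamma(3/4)}{\Gamma(5/4)}\simeq2.396 .\tag{13}
$$

The coefficients $a_s$ are integrals over a fixed contour, so they are analytic in $b$ and $\rho$. The symmetry $x\to-x$ makes them even in $b$. We write $X(\epsilon)$ and $\Theta(\epsilon)$ for the values at $b=\rho=0$.

Use the basis of growing and decaying WKB solutions normalized at the points $t_j$. The transfer matrix from $t_j$ to $t_{j+1}$ is

$$
e^{X_j^++X_{j+1}^-}\left[\begin{pmatrix}2\cos\Theta_j&0\\0&0\end{pmatrix}+O(\Lambda^{-10})\right],\tag{14}
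$$

where $X_j^\mp$ are the parts of $X_j$ before and after $t_j$. The initial stretch from $t_0$ to $t_1$ has the same form in a suitable oscillatory basis, without the cosine.

Let $f(\Theta)=\ln|2\cos\Theta|$. If every $|\cos\Theta_j|\ge\Lambda^{-3}$, the errors in the product of the matrices (14) have relative size $O(J\Lambda^{-7})$. Hence

$$
\ln\mathcal N(T_1)=\sum_{j=1}^J\big[X_j+f(\Theta_j)\big]+O(\Lambda^{1/8}).\tag{15}
$$

For the frozen equation at $\kappa=0$, the trace of (14) gives, under the same condition,

$$
2\pi\mu=X+f(\Theta)+O(\Lambda^{-7}).\tag{16}
$$

Each phase is large, and $Q\,\partial_Q\Theta$ is comparable to $\Theta$. Its distribution modulo $\pi$ therefore has bounded density. The couplings excluded in (15) thus form a fraction $O(\Lambda^{-2})$. On them $\ln\mathcal N$ and $\sum X_j$ are $O(\Lambda)$, while each $f(\Theta_j)$ has bounded mean square. They contribute $O_{\rm av}(1)$, and the same holds for the time integral of (16).

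The bounded density also implies that, for any two of our phases,

$$
|\Theta-\tilde\Theta|\le\delta\le1\quad\Longrightarrow\quad f(\Theta)-f(\tilde\Theta)=O_{\rm av}\big(\delta\ln(2/\delta)\big).\tag{17}
$$

Setting $\rho=0$ changes $X_j$ and $\Theta_j$ by $O(\Lambda^{-1/10}j^{-5/6})$. By (17) the total cost is $O_{\rm av}(\Lambda^{1/40}L)$, so we put $\rho=0$ from now on.

Next we compare $\sum X_j$ with $\int X\,dt/2\pi$. The terms $s\ge1$ of (13) cancel up to $O(1)$, because they are bounded and monotonic in $t$ apart from summable $O(b^2)$ corrections. The terms $s=0$ leave $-\frac12c_1\sqrt Q+O(\Lambda^{1/8})$, where

$$
\begin{aligned}
c_1&=2\int_0^\infty\left[\frac I{2\pi}-\sqrt{\max(-\sin t,0)}\right]\frac{dt}{\sqrt t}\\
&=-\sqrt{\frac2\pi}\int_{-\pi/2}^{\pi/2}\!\sqrt{\cos x}\;\zeta\!\left(\frac12,\frac34+\frac x{2\pi}\right)dx\simeq2.07
\end{aligned}\tag{18}
$$

and $\zeta(s,a)$ is the Hurwitz zeta function. Combining (12), (15) and (16) gives

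$$
\begin{aligned}
\ln(1+n_k(T))&=\frac{\pi Q}{\sqrt2}-c_1\sqrt Q+2S+O_{\rm av}(\Lambda^{3/20}L),\\
S&=\sum_{j=1}^Jf(\Theta_j)-\frac1{2\pi}\int_0^{T_1}f\big(\Theta(Q/t)\big)\,dt .
\end{aligned}\tag{19}
$$

The interference term $S$ is summed in Appendix B. For the modes and times (11), and any cutoff $1\le M\le\Lambda^{1/100}$, we find

$$
\boxed{\begin{aligned}
\ln(1+n_k)={}&\frac{\pi}{\sqrt2}\,Q-c_1\sqrt Q\\
&+\frac{2(I^2Q)^{1/6}}{\sqrt{3\pi}}\sum_{\substack{l,r\ge1\\ lr^2\le M}}\frac{(-1)^{r+1}}{r^{2/3}\,l^{5/6}}
\cos\!\left[3\,(I^2Q\,lr^2)^{1/3}-\frac{\pi l}2+\frac\pi4\right]\\
&+O_{\rm av}\big(\Lambda^{1/6}M^{-1/13}\big).
\end{aligned}}\tag{20}
$$

This is our main result. The first term collects the growth in all the instability bands. The second corrects it for the first few oscillations, during which the amplitude changes appreciably within a period. The series contains the interference. Its term $(l,r)$ comes from the time, of order $Q^{1/3}(r/l)^{2/3}$, when successive phases differ by $\pi l/r$.

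## V. Comparison with the Random Phase Approximation

A uniformly distributed phase gives $\ln(2\cos\Theta)^2$ a variance $\pi^2/3$. Independent phases throughout the resonance would therefore give $\ln n_k$ Gaussian fluctuations of size $Q^{1/2}$. One may instead follow [1] and call the phases random only while they change by more than about $\pi$ per oscillation, which here means $j\lesssim Q^{1/3}$. This suggests Gaussian fluctuations of size $Q^{1/6}$. Equation (20) confirms this size and determines the actual distribution.

Collect the terms with equal $p=lr^2$, defining

$$
b_p=p^{-5/6}\sum_{r^2|p}(-1)^{r+1}\,r\,(-i)^{p/r^2},\qquad |b_p|\le\hat b_p\equiv p^{-5/6}\sum_{r^2|p}r .
$$

Multiplying Euler factors gives

$$
\sum_p\Big(\sum_{r^2|p}r\Big)^2p^{-s}=\frac{\zeta(s)\,\zeta(2s-1)^2\,\zeta(2s-2)}{\zeta(4s-2)},\qquad s>\frac32 .\tag{21}
$$

In particular, $\sum_{p>M}\hat b_p^2\le CM^{-2/13}$.

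Write $p=du^3$ with $d$ cube-free. The numbers $d^{1/3}$ are linearly independent over the rationals [15]. By Weyl's criterion, any finite set of the angles $3(I^2Qd)^{1/3}$ therefore tends to a set of independent uniform angles $\theta_d$ as $\Lambda\to\infty$. Letting first $\Lambda$ and then $M$ tend to infinity in (20), we obtain convergence in distribution:

$$
\frac{\ln(1+n_k)-\pi Q/\sqrt2+c_1\sqrt Q}{Q^{1/6}}\;\longrightarrow\;
\mathcal V=\frac{2I^{1/3}}{\sqrt{3\pi}}\sum_{d}\operatorname{Re}\Big[e^{i\pi/4}\sum_{u\ge1}b_{du^3}\,e^{iu\theta_d}\Big].\tag{22}
$$

The series converges in mean square. Heath-Brown [12] found the same structure in the Dirichlet divisor problem.

The mean of $\mathcal V$ is zero. To find its variance, note that $|b_p|^2$ is multiplicative and equals $\hat b_p^2$ for odd $p$. For powers of two,

$$
2^{5a/3}|b_{2^a}|^2=\begin{cases}1,&a=0,1,\\ 9,&a\ge3\text{ odd},\\ (2^{a/2}-3)^2+2^a,&a\ge2\text{ even}.\end{cases}
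$$

At $s=5/3$ the sum (21) is $14.61$. Its Euler factor at 2 is $3.619$, and must be replaced by $\sum_a|b_{2^a}|^2\simeq2.449$. Thus

$$
\operatorname{Var}\mathcal V=\frac{2I^{2/3}}{3\pi}\sum_p|b_p|^2\simeq3.76 .\tag{23}
$$

The variable $\mathcal V$ is not Gaussian. Indeed, $lr^2$ is a cube only if $l$ and $r$ are cubes times a common factor, so

$$
\sum_u\hat b_{u^3}\le\zeta(3/2)\,\zeta(2)\,\zeta(5/2).
$$

The term $d=1$ of (22) is therefore bounded. It is not constant, since $b_1\ne0$, and it is independent of the other terms. By Cramér's theorem [16], a sum of two independent variables can be Gaussian only if each is Gaussian or constant.

## VI. Conclusions

We have extended the theory of tachyonic resonance from the stage $q\gg1$ to the whole linear evolution in an expanding universe. Equation (7) controls the growth through all the resonance bands. For long wavelengths, Eq. (20) replaces the product over oscillations by an explicit function of the coupling. The interference phases give non-Gaussian fluctuations of $\ln n_k$, whose limiting law has standard deviation $1.94$ in units of $Q^{1/6}$.

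The results have three limitations.

- They are asymptotic in $Q$, and their errors are bounded on average. We have not computed the constants in these bounds, so the accuracy at moderate $Q$ is not established.
- They concern Eq. (2). In an interacting model they apply only until backreaction sets in, which at strong coupling happens before the resonance ends [2, 7]. The constant $c_1$ and the phase offsets in (20) also depend on the background adopted in (2).
- We have not located the maximum of $F(\kappa)$. By (10), its value lies between $\pi/\sqrt2$ and $\sqrt2\,\pi$.

## Appendix A: Derivation of the Estimate (7)

Put $Q=\Lambda z$ and $\epsilon=\epsilon_0z$, with $\epsilon_0=\Lambda/t$. We work slightly above the real $z$ axis and return to it at the end. For small $\eta>0$, write

$$
\langle G\rangle_\eta=\int_1^2|G(s+i\eta)|\,ds,\qquad L_\eta=\ln(1/\eta).
$$

A subscript $z$ denotes a derivative. We need three facts about analytic functions.

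**(i)** Let $G$ be Herglotz, and let $K$ be an interval of length $d\ge\eta$ centred at $s_K$. Then

$$
\int_K|G(s+i\eta)|\,ds\le Cd\ln(2d/\eta)\,|G(s_K+id)|,\qquad \langle G\rangle_\eta\le CL_\eta|G(i)| .\tag{A1}
$$

After a shift and a rescaling, this follows by integrating the kernel in the representation

$$
G(z)=\operatorname{Re}G(i)+\int\frac{1+z\xi}{\xi-z}\,d\varrho(\xi),
$$

where $\varrho$ is a positive measure on $\mathbb R\cup\{\infty\}$ of mass $\operatorname{Im}G(i)$. The same representation gives $|G|\le C|G(i)|/\eta$ and $\operatorname{Im}G\ge c\eta\operatorname{Im}G(i)$ on $[1,2]+i\eta$.

**(ii)** Let $h$ be Herglotz. Suppose that $O(B)$ points divide $[\frac12,3]$ into intervals of two types. On the first type, $h$ is analytic and real. Through the second type, it continues to the lower half-plane with $\operatorname{Im}h>0$. Then for *every* Herglotz function $g$,

$$
\left\langle\frac{h_z}{g+h}\right\rangle_\eta\le CBL_\eta^2 .\tag{A2}
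$$

To prove this, note that $|g+h|\ge\operatorname{Im}h$. Let $D(s)$ be the distance to the nearest division point, endpoints included.

- Where $D\le10\eta$, the Schwarz lemma gives $|h_z|\le\operatorname{Im}h/\eta$. The contribution is $O(B)$.
- On the rest of an interval of the second type, the Schwarz lemma on a disc of radius $D$ gives $|h_z|\le2\operatorname{Im}h/D$. The contribution is $O(L_\eta)$.
- The rest of an interval of the first type is covered by $O(L_\eta)$ intervals $K$, each of length $d$ with $\eta\le d\le\min_KD$. Since $\varrho$ has no mass within a distance $d$ of $K$, we have $|h_z|\le C\operatorname{Im}h(s_K+id)/d$ above $K$. By (A1) applied to $-1/(g+h)$, each $K$ contributes $O(L_\eta)$.

**(iii)** Let $G$ be analytic with $|G|\le e^Z$ in $|z-\frac32|\le1$, where $Z\ge1$. Suppose that $|G|\ge e^{-Z}$ on $[1,2]$, and that $G$ has no zeros above the real axis. Then

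$$
\langle G_z/G\rangle_\eta\le CZL_\eta .\tag{A3}
$$

Indeed, Jensen's formula and Landau's lemma [17] give $G_z/G=\sum(z-z_n)^{-1}+O(Z)$ locally near $[1,2]$, with $O(Z)$ zeros $z_n$ in the sum.

*The frozen equation.* We first check that $h$ in (6) satisfies the hypothesis of (ii), with $B=B(t)$. For real $\epsilon>0$ and a real solution $y$ of (4), the angle defined by $\tan\theta=\epsilon y/y'$ obeys

$$
\theta'=\epsilon\cos^2\theta+(U/\epsilon)\sin^2\theta .
$$

The right side increases with $\epsilon$, so the usual oscillation theory orders the bands and the Dirichlet eigenvalues by the number of zeros. A solution has $O(B)$ zeros per period. Hence $[\frac12,3]$ contains $O(B)$ band edges and poles of $h$.

In an instability band $h$ is real. Through a stability band, $\psi$ continues to the solution that decays at $-\infty$. For $\operatorname{Im}\epsilon<0$ the inequality (5) is reversed, so this continuation again has $\operatorname{Im}h>0$.

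We also need bounds at $z=i$. Normalize $\psi(x)=1$ and put $\delta^2=\int_x^{x+4\pi}|\psi'|^2$. By (5), $\operatorname{Im}h\ge\delta^2/\epsilon_0$. Integrate (4) against a fixed non-negative bump function supported where the sine exceeds $\frac12$. There $\operatorname{Im}U\ge c\max|U|$ and $|\psi-1|\le C\delta$, so

$$
\max|U|\le C\delta\,(1+\max|U|).
$$

Equation (4) also gives $\epsilon_0|h|=|\psi'(x)|\le CB^2(1+\delta)$. Together these imply

$$
\operatorname{Im}h\ge c\min(\epsilon_0,\epsilon_0^{-1}),\qquad |h|\le CB^4/\epsilon_0\qquad(z=i).\tag{A4}
$$

Now take $T_1<x\le T_1+2\pi$, and let $y$ solve (4) with $y(T_1)=0$, $y'(T_1)=1$. The function $h_D=-y'/\epsilon y$ is Herglotz by (5). It is real on $[\frac12,3]$ apart from $O(B)$ poles. Constancy of the Wronskian gives

$$
\frac{\psi(T_1)}{\psi(x)}=(y'-i\epsilon y)\,\frac{h_D+h}{h_D+i}.
$$

Take the logarithmic derivative in $z$. Apply (A3) to the first factor, with $Z=C(B+L)$, and (A2) to the others. The case $x=T_1+2\pi$ bounds $w_z$. Define the periodic function $\Psi(x,\epsilon)=\int_{T_1}^x(\epsilon h+w)\,dx'$. For $\eta\le\Lambda^{-3}$ we then have

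$$
\langle w_z\rangle_\eta+\langle\Psi_z\rangle_\eta\le CBL_\eta^2 .\tag{A5}
$$

*The true equation.* Let $\tilde\chi=\chi/t$, where $\chi$ solves (2). Choose $\tilde\chi=1$ and $\dot{\tilde\chi}=-iQ$ at $t_0$. For $\operatorname{Im}Q>0$, the computation leading to (5) shows that $\operatorname{Im}(-t^2\tilde\chi^*\dot{\tilde\chi}/Q)$ is non-decreasing. It starts positive. With $u=t^{1/2}\tilde\chi$, the function

$$
g=-\frac{\dot u}{\epsilon u}=-\frac{t\dot{\tilde\chi}}{Q\tilde\chi}-\frac1{2Q}
$$

is therefore Herglotz in $z$. The Riccati equations for $g$ and $h$ are

$$
\dot g=\frac U\epsilon+\epsilon g^2-\frac1{4tQ},\qquad \partial_xh=-\frac U\epsilon-\epsilon h^2 .
$$

Evaluate $h$ and $\Psi$ at $x=t$, $\epsilon=Q/t$. This gives the exact identity

$$
\frac d{dt}\Big\{\ln\big[u\,(g+h)\big]+\Psi\Big\}
=w-\frac1t\left[\frac{zh_z}{g+h}+\frac1{4Q(g+h)}+z\Psi_z\right].\tag{A6}
$$

Set $\eta=\Lambda^{-3}$. The first term in the square bracket is bounded by (A2), the second by (A1) and (A4), and the third by (A5). The bracket thus has mean modulus at most $CB(t)L^2$. Its integral against $dt/t$ has mean modulus at most $C(B(T_1)+L)L^2$.

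We may assume that $T-T_1$ is a whole number of periods, since a remainder changes (7) by $O(B(T_1)+L)$. Then $\Psi$ vanishes at both ends. By (A4) and the pointwise bounds in (i), $\ln|(g+h)/(g+i)|=O(L)$. So on the line $\operatorname{Im}z=\eta$, the change of $\ln|\alpha|$, with

$$
\alpha=u(g+i)=iu-\dot u/\epsilon ,
$$

equals $\int\mu\,dt$ to the required accuracy.

Finally we return to real $z$. The function $\alpha$ satisfies (iii) with $Z=C\Lambda^2$, because $\int_{t_0}^{\Lambda^2}B\,dt\le C\Lambda^2$. Integrate (A3) and (A5) over $0<\operatorname{Im}z<\Lambda^{-3}$. This shows that $\ln|\alpha|$ and $\int\mu\,dt$ change by $O_{\rm av}(1)$.

For real $z$ we still have $\operatorname{Im}g>0$, so $|\alpha|^2$ is within a factor two of $|u|^2+|\dot u/\epsilon|^2$. The real and imaginary parts of $\chi$ form a fundamental system. Hence $\ln|\alpha|=\ln\mathcal N+O(L)$, and (7) follows from (3).

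*Dependence on $\kappa$.* The Riccati equations for $h$ and $h_-$ give

$$
\partial_x\frac{\partial_Eh}{h+h_-}=-\epsilon\,\partial_Eh-\frac1{\epsilon(h+h_-)} .
$$

Averaging over a period yields $\partial w/\partial(\kappa^2)=\epsilon^{1/3}\,\overline{(h+h_-)^{-1}}$. For $t\le5\Lambda$, Eqs. (A1) and (A4) bound its mean modulus by $C\epsilon_0^{4/3}L$. We return to the real axis as above. Under (11), setting $\kappa=0$ therefore changes $\int_{T_1}^T\mu\,dt$ by

$$
O_{\rm av}\big(1+\kappa^2\Lambda^{4/3}T_1^{-1/3}L\big)=O_{\rm av}(\Lambda^{3/20}L),
$$

as used in (12).

## Appendix B: Summation of the Interference Terms

Let

$$
P=\Lambda^{1/100},\qquad Y_1=\Lambda^{1/3}/P,\qquad Y_2=\Lambda^{1/3}P,\qquad Y_3=\Lambda^{3/4}.
$$

We call an error *negligible* if it is $O_{\rm av}(\Lambda^{1/6}P^{-1/5})$. The error in (19) is negligible.

Choose a smooth non-increasing function $\varphi$, equal to 1 on $[0,1]$ and to 0 beyond 2. Put $\varphi_i(t)=\varphi(t\Lambda/QY_i)$. We average (19) over $J$ with the weights $\varphi_3(\tau_J)-\varphi_3(\tau_{J+1})$. These sum to one, are $O(1/Y_3)$, and involve $O(Y_3)$ values of $J$, so the error bound is preserved. Up to $O_{\rm av}(1)$, the sharp cutoff in $S$ is replaced by $\varphi_3$.

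We use the Fourier series

$$
f(\Theta)=\sum_{r\ge1}\frac{(-1)^{r+1}}r\cos2r\Theta .\tag{B1}
$$

It may be truncated at $r=\Lambda^4$, with a root mean square error $O(\Lambda^{-2})$ per phase. The truncated function is $O(L)$. Its derivative is at most $C$ divided by the distance to the nearest zero of $\cos\Theta$.

*Late times.* Consider the part of $S$ with weight $\varphi_3-\varphi_2$. By (13), $\Theta_j=\Theta(Q/\tau_j)+O(\sqrt\Lambda\,j^{-5/2})$, and by (17) the difference is negligible. With $f$ truncated, the summand is then $H(\tau_j/Q)$ for a smooth function $H(s)$ that does not depend on $Q$. In Poisson's formula the zero mode cancels the integral in $S$, leaving

$$
\frac Q{2\pi}\sum_{l\ne0}e^{i\pi l/2}\hat H(lQ),\qquad \hat H(\xi)=\int H(s)\,e^{-i\xi s}ds .\tag{B2}
$$

We have $|H|\le CL$ and $|H'|\le CL/D$, where $D$ is the distance to a set of $O(B_2)$ points and $B_2=\sqrt{\Lambda/Y_2}$. Hence

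$$
\int|H(s+\delta)-H(s)|^2ds\le CB_2L^2\delta .
$$

Take $\delta=1/(|l|\Lambda)$ and use Plancherel's theorem. The mean square of $Q\hat H(lQ)$ is then at most $CB_2L^2/l^2$. Values of $|l|$ beyond a fixed power of $\Lambda$ are negligible, because $\int|H''|$ is bounded by such a power. Thus (B2) is $O_{\rm av}(\sqrt{B_2}\,L^2)=O_{\rm av}(\Lambda^{1/6}P^{-1/4}L^2)$, which is negligible.

*Early times and high harmonics.* There remains the part with weight $\varphi_2$. Since $f$ has a bounded primitive, integration by parts bounds its integral term by $CY_2^{3/2}\Lambda^{-1/2}=CP^{3/2}$. In the sum, we replace $\Theta_j$ by its leading term

$$
\sqrt Q\,I_j,\qquad I_j=\int_{2\pi j}^{2\pi j+\pi}\sqrt{\frac{\sin t}t}\,dt=\frac I{\sqrt{\tau_j}}\big(1+O(j^{-2})\big).
$$

By (17) this costs $O_{\rm av}(P^{3/2}L)$.

Insert (B1), and divide the terms into dyadic blocks $Y\le4j+1<2Y$, $R\le r<2R$. Majorize the average over $Q$ by a smooth one, and integrate by parts twice in $\sqrt Q$. The mean square of a block is at most

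$$
\frac C{R^2}\sum_{j,j',r,r'}\big(1+\sqrt\Lambda\,|rI_j-r'I_{j'}|\big)^{-2}.
$$

We now use Lemma 1 of Fouvry and Iwaniec [18]. It states that the number of integers $r,r'\in[R,2R)$ and $n,n'\in[Y,2Y)$ with $|r/r'-(n/n')^{1/2}|<\Delta$ is

$$
O\big(RY\ln(2RY)+\Delta R^2Y^2\big).
$$

The condition $\sqrt\Lambda\,|rI_j-r'I_{j'}|\le2^a$ implies this inequality, with $n=4j+1$ and

$$
\Delta=C\big(2^aR^{-1}\sqrt{Y/\Lambda}+Y^{-2}\big).
$$

Summing over $a\ge0$ bounds the mean square of the block by

$$
C\left[\frac YR\left(L+\sqrt{Y^3/\Lambda}\right)+1\right].\tag{B3}
$$

Add the square roots of (B3) over the blocks. The part with weight $\varphi_1$ is $O_{\rm av}(\sqrt{Y_1L})$. In the part with weight $\varphi_2-\varphi_1$, the harmonics $r>P^3$ give $O_{\rm av}(\Lambda^{1/6}P^{-1/4})$. Both are negligible.

*The main terms.* We are left with the weight $\varphi_c=\varphi_2-\varphi_1$ and $r\le P^3$. Replacing $I_j$ by $I/\sqrt{\tau_j}$ costs $O(P^{9/2})$. Poisson's formula gives

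$$
\sum_j\varphi_c(\tau_j)\,e^{2irI\sqrt{Q/\tau_j}}
=\sum_l\frac{e^{-i\pi l/2}}{2\pi}\int\varphi_c(t)\,e^{i(2rI\sqrt{Q/t}+lt)}\,dt .
$$

For $l\ge1$ the phase is stationary at $t_*=(I^2Q\,r^2/l^2)^{1/3}$. Its value there is $3lt_*$ and its second derivative is $3l/2t_*$. The stationary phase method gives

$$
\varphi_c(t_*)\sqrt{\frac{t_*}{3\pi l}}\;\exp i\!\left[3(I^2Q\,lr^2)^{1/3}-\frac{\pi l}2+\frac\pi4\right]+O\big(l^{-3/2}t_*^{-1/2}\big).\tag{B4}
$$

On a smooth dyadic piece $t\sim Y$ away from $t_*$, the derivative of the phase is at least $c(r\sqrt{\Lambda/Y}+|l|Y)/Y$. Repeated integration by parts makes these pieces negligible, together with all the terms $l\le0$. The errors in (B4), weighted by $1/r$, sum to $O(1)$.

Multiply (B4) by $2(-1)^{r+1}/r$ and take the real part. This gives the terms of the series in (20), each multiplied by $\varphi_c(t_*)$. That factor equals one whenever $lr^2\le P$, so the terms with $p=lr^2\le M$ are exactly those in (20).

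It remains to bound the terms with $p>M$. They have $r\le P^3$ and $l\le CP^{9/2}$. Distinct frequencies $p^{1/3}$ are therefore separated by at least $cP^{-7}$, and the coefficients $r^{-2/3}l^{-5/6}$ sum to $O(P^{7/4})$. Integrate the cross terms by parts once in $Q^{1/3}$. The mean square of these terms is then at most

$$
C\Lambda^{1/3}\Big(\sum_{p>M}\hat b_p^2+P^{21/2}\Lambda^{-1/3}\Big)\le C\Lambda^{1/3}M^{-2/13},
$$

where we used (21). This completes the derivation of (20).

## References

[1] L. Kofman, A. Linde and A. Starobinsky, Phys. Rev. D **56**, 3258 (1997).

[2] J. F. Dufaux, G. N. Felder, L. Kofman, M. Peloso and D. Podolsky, arXiv:hep-ph/0602144.

[3] A. A. Abolhasani, H. Firouzjahi and M. M. Sheikh-Jabbari, arXiv:0912.1021.

[4] T. Charters, A. Nunes and J. P. Mimoso, arXiv:hep-ph/0502053.

[5] K. Enqvist, M. Karčiauskas, O. Lebedev, S. Rusak and M. Zatta, arXiv:1608.08848.

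[6] C. Cosme, D. G. Figueroa and N. Loayza, arXiv:2206.14721.

[7] S. Antusch, K. Marschall and F. Torrenti, arXiv:2507.13465.

[8] V. Buslaev, Teor. Mat. Fiz. **58** (1984); A. Fedotov and F. Klopp, arXiv:math-ph/0304048.

[9] V. A. Marchenko and I. V. Ostrovskii, Mat. Sb. **97**, 540 (1975); R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982).

[10] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[11] W. Zhai and X. Cao, arXiv:0806.3902.

[12] D. R. Heath-Brown, Acta Arith. **60**, 389 (1992).

[13] M. Abramowitz and I. Stegun, *Handbook of Mathematical Functions*, Ch. 20.

[14] F. W. J. Olver, *Asymptotics and Special Functions*, Ch. 11; M. V. Fedoryuk, *Asymptotic Analysis* (Springer, 1993). The contour form is due to J. L. Dunham, Phys. Rev. **41**, 713 (1932).

[15] A. S. Besicovitch, J. London Math. Soc. **15**, 3 (1940).

[16] H. Cramér, Math. Z. **41**, 405 (1936).

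[17] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, §3.9, Lemma α.

[18] E. Fouvry and H. Iwaniec, J. Number Theory **33**, 311 (1989).
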